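\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ak}{\mathbb A^{1,\mathrm{an}}_k}
\newcommand{\Pk}{\mathbb P^{1,\mathrm{an}}_k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathscr H}
\newcommand{\sD}{\mathscr D}
\newcommand{\ct}{\hat\otimes}
\newcommand{\nsp}[1]{\|#1\|_{\mathrm{Sp}}}
\newcommand{\ind}{\operatorname{ind}}

\title{Spectrum of a linear differential equation with arbitrary coefficients}
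\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Berkovich spectrum of every differential module, for the derivation $d/dS$, over a connected affinoid domain of the affine line or over the complete residue field of a point of type (2), (3) or (4), in any residual characteristic. Azzouz had done this for constant coefficients. Over a field, the spectrum is made of finitely many points and disks, located by the radii of convergence of the exponential twists of the module. Over an affinoid domain, it is again an affinoid domain, up to two explicit exceptions, and we give sharp bounds for the numbers of its components and holes.
\end{abstract}

\section{Introduction}

Over an ultrametric field, the solutions of a linear differential equation can have small radii of convergence even far from any singularity. The smallest radius is, up to a constant, the inverse of the spectral norm of the connection \cite[Chapter 9]{Ked}. Azzouz \cite{Azz20} proposed to study the whole spectrum of the connection, in the sense of Berkovich. This is a compact subset of the analytic affine line, of which the spectral norm only records the size.

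Let $k$ be an algebraically closed field of characteristic zero, complete for an ultrametric absolute value, which may be trivial. Let $p\ge0$ be the characteristic of its residue field $\tilde k$. Put $\omega=|p|^{1/(p-1)}$ if $p>0$ and $\omega=1$ if $p=0$. Let $A$ be the ring $\cO(X)$ of a connected affinoid domain of $\Ak$, or the field $\sH(x)$ of a point of type (2), (3) or (4) and of radius $r(x)$. A \emph{differential module} is a free $A$-module $M$ of rank $n\ge1$ with an operator $\nabla=d/dS+G$, where $G\in\cM_n(A)$. We write $\Sigma(M)$ for the spectrum of $\nabla$ in the Banach algebra $\cL(M)$ of bounded $k$-linear endomorphisms of $M$. The main theorem of \cite{Azz20} computes $\Sigma(M)$ when $G\in\cM_n(k)$. It is then a finite union of closed disks, or of closures of open disks, centred at the eigenvalues of $G$.

Later work on non-constant coefficients uses another derivation. Azzouz treated $S\,d/dS$ over $k(\!(S)\!)$ in \cite{Azz22}. She treated $(S-c)\,d/dS$ at a point $x_{c,r}$, for $p>0$, in \cite{Azz24}, and studied the variation of this spectrum on curves in \cite{Azz23}. These papers rely on ramified covers and on the Frobenius push-forward, which do not preserve $d/dS$. The introduction of \cite{Azz24} singles out $d/dS$ as the natural but much harder case. For $d/dS$, the best result known to us is the spectral version of Young's theorem in \cite{Azz24}. It applies over $\sH(x)$ when all the roots of an associated polynomial lie over points of radius greater than $1/r(x)$. Over $\cO(X)$ we know of no result beyond constant coefficients.

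In this paper we remove the hypothesis on $G$ in every case of the theorem of \cite{Azz20}. An \emph{eigenvalue} of $\nabla$ is an element $\lambda\in k$ such that $\nabla-\lambda$ is not injective on $M$.

\begin{theo}\label{A}
Let $x$ be a point of type (2), (3) or (4), let $r=r(x)$, and let $M$ be a differential module of rank $n$ over $\sH(x)$. There is a unique multiset $\{z_1,\dots,z_n\}$ of points of $\Ak$ such that, for every $\lambda\in k$, the spectral radii of convergence of $(M,\nabla-\lambda)$ are the numbers $\omega/|T(z_i)-\lambda|$. We have $r(z_i)\ge\omega/r$, and $z_i$ has the type of $x$ if the inequality is strict. Moreover
\[\Sigma(M)=\Sigma_1\cup\dots\cup\Sigma_n,\]
where $\Sigma_i=\{z_i\}$ unless $z_i=x_{a,\omega/r}$ for some $a\in k$. In that case $\Sigma_i$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
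\hline
 & $x$ of type (2) & $x$ of type (3) & $x$ of type (4)\\ \hline
$p>0$ & \multicolumn{3}{c|}{$D^+(a,\omega/r)$}\\ \hline
$p=0$ & $D^+(a,1/r)$ &
\begin{tabular}{c}$D^+(a,1/r)$ if $a$ is an eigenvalue,\\ $\{z_i\}$ otherwise\end{tabular}
& $\bigcup_\lambda\overline{D^-(\lambda,1/r)}$\\ \hline
\end{tabular}
\end{center}
In the last cell $\lambda$ runs over the eigenvalues in $D^+(a,1/r)$. They give at least one disk, and at most as many as the multiplicity of $z_i$.
\end{theo}

We call the $z_i$ the \emph{eigenpoints} of $M$. If $G$ is constant, they are the points $x_{a,\omega/r}$ with $a$ an eigenvalue of $G$.

Now let
\begin{equation}\label{X}
X=D^+(c_0,r_0)\setminus\bigcup_{j=1}^\mu D^-(c_j,r_j),\qquad x_j=x_{c_j,r_j},
\end{equation}
where the removed disks are disjoint and contained in $D^+(c_0,r_0)$. The \emph{holes} of a connected affinoid domain are the connected components of its complement in $\Pk$. Thus $X$ has $\mu+1$ holes.

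\begin{theo}\label{B}
Let $M$ be a differential module of rank $n$ over $\cO(X)$. Let $Z$ be the set of eigenpoints of the modules $M_j=M\otimes\sH(x_j)$, $0\le j\le\mu$. Put $\Sigma^e=\bigcup_j\Sigma(M_j)$ if $p>0$, and $\Sigma^e=Z$ if $p=0$.
\begin{enumerate}
\item For $y\notin\Sigma^e$, the operator $\nabla-T(y)$ on $M\ct_k\sH(y)$ has an index $\chi(y)$. The function $\chi$ is locally constant, and is computed from the $M_j$ by \eqref{chi} and Proposition \ref{local}. We have
\[\Sigma(M)=\Sigma^e\ \cup\ \{\chi\ne0\}\ \cup\bigcup_{\lambda\text{ eigenvalue}}D^-(\lambda,\omega/r_0).\]
\item $\Sigma(M)$ has at most $n$ connected components. Each of them is a connected affinoid domain with Shilov boundary in $Z$, or is of one of the following two kinds:
\begin{itemize}
\item a point of type (4) and radius $\omega/r_0$; this requires $p>0$ and $r_j=r_0$ for all $j$;
\item the closure of a finite union of open disks of radius $1/r_0$ with a common boundary point; this requires $p=0$ and $\mu=0$.
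\end{itemize}
\item The affinoid components have at most $n(\mu+1)$ holes in total.
\end{enumerate}
\end{theo}

In particular $\Sigma(M)$ is an affinoid domain whenever $X$ has more than one Shilov point. If $k$ is not trivially valued, both bounds are attained, and every connected affinoid domain is a spectrum (Example \ref{ex1}). The second exception already occurs in \cite{Azz20}. The first one occurs in rank one on the unit disk over $\mathbb C_p$ (Example \ref{ex2}).

In place of the Frobenius map we use the relation $\nabla S-S\nabla=1$. It makes the spectral idempotents $A$-linear, bounds the resolvent, and makes $\nabla^{p^s}$ almost $A$-linear, like a $p$-curvature. Two other ideas are due to Robba: the inversion of a differential operator by means of a quotient semi-norm \cite{Rob75}, and the splitting of an index into generalized indices attached to the holes \cite{Rob85}, see also \cite{CM}.

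Section \ref{s2} fixes notation and collects facts on spectra. Section \ref{s3} constructs the eigenpoints. Section \ref{s4} proves the two theorems and gives the examples. Section \ref{s5} shows that the eigenpoints vary continuously along segments.

\section{Definitions and notations}\label{s2}

\subsection{Berkovich line}

The coordinate is $S$ on the line that carries the equation, and $T$ on the line that contains the spectrum. We put $\partial=d/dS$. The closed and open disks of centre $a\in k$ and radius $t$ are $D^+(a,t)$ and $D^-(a,t)$, and their boundary point is $x_{a,t}$. A point $z$ is determined by the numbers $|T(z)-\lambda|$, $\lambda\in k$, and $r(z)$ is their infimum. An element $\beta$ of a valued extension of $k$ \emph{lies over} $z$ if $|\beta-\lambda|=|T(z)-\lambda|$ for all $\lambda\in k$.

The \emph{branches} at a point $z\notin k$ are the components of $\Pk\setminus\{z\}$. The \emph{outer} branch contains $\infty$, and the others are open disks of radius $r(z)$. Two points in different components of a compact set are separated by a circle $\{|T-a|=t\}$ that avoids this set. Indeed, the segment joining them crosses an open annulus that avoids it.

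We use the following standard facts (see \cite[Chapter 2]{FvdP} and \cite[Sections 2 and 3]{Azz20}). The ring $\cO(X)$ is principal. The Mittag-Leffler decomposition gives orthogonal $k$-bases of $\cO(X)$, and of $\sH(x)$ for $x$ of type (2) or (3). For $x$ of type (4), $\sH(x)$ is an immediate extension of $k$ in which $k[S]$ is dense, so it has an orthogonal basis for an equivalent norm. Hence $\ct_kA$ preserves injective maps and quotients by closed subspaces. On $\sH(x)$ we have $\|\partial^i\|=|i!|\,r(x)^{-i}$. Recall that $|i!|^{1/i}\to\omega$.

\begin{lem}\label{type}
Let $x\notin k$ and let $\beta\notin k$ be algebraic over $\sH(x)$. The point $w$ over which $\beta$ lies has the type of $x$.
\end{lem}
\begin{proof}
The field $\sH(w)$ embeds in a finite extension of $\sH(x)$. Comparing residue fields and value groups, $w$ has the type of $x$ or is of type (4). Suppose that $x$ is of type (2) or (3) and $w$ of type (4). Expand the minimal polynomial of $\beta$ in an orthogonal basis of $\sH(x)$, as $P=\sum P_\alpha e_\alpha$ with $P_\alpha\in k[Y]$. For $\lambda\in k$,
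\[\max_\alpha|P_\alpha(\lambda)|\,|e_\alpha|=|\beta-\lambda|^{\deg P}\ge r(w)^{\deg P}>0 .\]
So for bounded $\lambda$ only finitely many $\alpha$ matter. Each $|P_\alpha|$ is constant on a small enough disk containing $w$. Hence so is $\lambda\mapsto|\beta-\lambda|$. This is absurd, because its infimum $r(w)$ is not attained.
\end{proof}

\subsection{Berkovich's spectral theory}

Let $E\neq0$ be a $k$-Banach algebra and $f\in E$. The spectrum $\Sigma_f$ is the set of $y\in\Ak$ such that $f-T(y)$ is not invertible in $E\ct_k\sH(y)$. We recall from \cite[\S7.1]{Ber} and \cite[\S2.3]{Azz20}:
\begin{itemize}
\item $\Sigma_f$ is compact and non-empty, and $\nsp{f-\lambda}=\max_{\Sigma_f}|T-\lambda|$ for $\lambda\in k$.
\item $f-T$ is invertible in $E\ct_k\cO(W)$ for each affinoid domain $W$ disjoint from $\Sigma_f$.
\item An element of $E$ that is invertible in some $E\ct_k\sH(y)$ is invertible in $E$.
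\item $\Sigma_{P(f)}=P(\Sigma_f)$ for $P\in k[T]$. The spectrum of the image of $f$ under a bounded homomorphism is contained in $\Sigma_f$.
\end{itemize}

\begin{lem}\label{idem}
Suppose that $\Sigma_f$ avoids the circle $|T-a|=t$. Write $(T-f)^{-1}=\sum_{i\in\mathbb Z}R_i(T-a)^i$ on this circle. The residue $e=R_{-1}$ is an idempotent commuting with $f$. The spectra of $ef$ in $eEe$ and of $(1-e)f$ in $(1-e)E(1-e)$ are the parts of $\Sigma_f$ inside and outside the circle. If $\delta$ is a bounded $k$-derivation of $E$ with $\delta(f)=1$, then $\delta(e)=0$.
\end{lem}
\begin{proof}
The $R_i$ commute with $h=f-a$ and with each other. For $i\ge0$ we have $R_{-1-i}=h^ie$ and $h^{i+1}R_i=e-1$. Thus $e(e-1)=R_{-i-2}R_i$, which tends to $0$. The same relations show that $\nsp{eh}\le t$, and that $(1-e)h$ has an inverse of spectral norm at most $1/t$. This gives the two spectra. Finally $\delta((T-f)^{-1})=(T-f)^{-2}$ is a derivative with respect to $T$, so its residue is zero.
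\end{proof}

\begin{lem}\label{comm}
Let $\delta$ be a $k$-derivation of $E$ with $\delta(f)=1$ and $\|\delta\|\le\rho$.
\begin{enumerate}
\item If $f$ is invertible, then $\nsp{f^{-1}}\le\rho/\omega$, with strict inequality if $p>0$.
\item Each disk $D^-(a,\omega/\rho)$ is contained in $\Sigma_f$ or disjoint from it. In particular $\nsp{f-a}\ge\omega/\rho$.
\item If $p>0$ and $\nsp{f-a}=\omega/\rho$, then $\Sigma_f=D^+(a,\omega/\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) From $\delta^i(f^{-1})=(-1)^ii!f^{-i-1}$ we get $\|f^{-i-1}\|\le\rho^i\|f^{-1}\|/|i!|$, which gives the bound. If $p>0$ and $q$ is a power of $p$, then $|(q-1)!|=\omega^{q-1}/|q|$. Hence $\|f^{-q}\|\le|q|(\rho/\omega)^{q-1}\|f^{-1}\|$, and this is less than $(\rho/\omega)^q$ for large $q$.

(2) Let $y$ be a point of the disk. Apply (1) in $E\ct_k\sH(y)$ and use the geometric series. We find that $f-T(y)$ is invertible if and only if $f-a$ is.

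(3) Let $\lambda\in k$ with $|\lambda-a|\le\omega/\rho$. If $f-\lambda$ were invertible, (1) would give $\nsp{f-\lambda}\nsp{(f-\lambda)^{-1}}<1$, which is impossible. Such $\lambda$ are dense in the closed disk.
\end{proof}

\subsection{Fredholm operators}

Let $V$ be an infinite-dimensional Banach space with an orthogonal basis. Let $\cK\subset\cL(V)$ be the closure of the ideal $\mathcal F$ of operators of finite rank. Call $f$ \emph{Fredholm} if it is invertible modulo $\cK$. By the geometric series it is then invertible modulo $\mathcal F$. So
\[\ind f=\dim\operatorname{coker}f-\dim\ker f\]
is defined, additive under composition, and depends only on $f$ modulo $\cK$. A bijective Fredholm operator has a bounded inverse. Let $\Sigma_f^e\subset\Sigma_f$ be the spectrum of $f$ in $\cL(V)/\cK$. For $y\notin\Sigma_f^e$, let $\chi_f(y)$ be the index of $f_y=f-T(y)$ on $V\ct_k\sH(y)$. The next lemma is a form of the analytic Fredholm theorem (compare \cite{Gru}).

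\begin{lem}\label{fred}
The function $\chi_f$ is locally constant. A point $y\notin\Sigma_f^e$ lies in $\Sigma_f$ if and only if $f_y$ is not bijective. If $U$ is a component of $\Ak\setminus\Sigma^e_f$, then $U\subset\Sigma_f$ or $U\cap\Sigma_f$ is a discrete subset of $k$.
\end{lem}
\begin{proof}
Let $W\subset U$ be a connected affinoid domain, $R=\cO(W)$ and $h=f-T$. Choose $g\in\cL(V)\ct R$ inverse to $h$ modulo $\cK\ct R$. Every element of $\cK\ct R$ is the sum of an element of $\mathcal F\otimes R$ and one of norm less than $1$. After multiplying $g$ on the left by a unit congruent to $1$, we may therefore assume that $gh\pi=\pi$, where $\pi\in\cL(V)$ is a projector with finite-dimensional kernel.

Then $e=1-h\pi g$ is an idempotent in $\cK\ct R$. Write $e=e_0+e_1$ with $e_0\in\mathcal F\otimes R$ and $\|e_1\|<1$. We have
\[e=(1-e_1)^{-1}e_0e=ee_0(1-e_1)^{-1}.\]
By the first equality, the image $Q$ of $e$ in $V\ct R$ is a finite free $R$-module. The map $h$ is injective on $\pi V\ct R$, with image the complement $\ker e$ of $Q$, and this remains true at each $y\in W$. So $f_y$ has the same kernel and cokernel as the fibre at $y$ of $\varphi=eh:\ker\pi\otimes R\to Q$. Hence $\chi_f$ is constant on $W$. Moreover $f_y$ is bijective either nowhere on $W$ or outside a finite subset of $k$.

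If $f_y$ is bijective, shrink $W$ around $y$ so that $\varphi$ is bijective. Then $h$ is bijective on $V\ct R$, with inverse $\pi g+(h^{-1}ee_0)(1-e_1)^{-1}$. The operator $h^{-1}ee_0$ is a finite sum $\sum v_i\otimes\ell_i$, with $v_i\in V\ct R$ and $\ell_i$ bounded linear forms on $V$. So $h^{-1}$ lies in $\cL(V)\ct R$, an algebra that acts faithfully on $V\ct R$. Thus $y\notin\Sigma_f$. The last assertion follows from the connectedness of $U$.
\end{proof}

\section{Differential modules and spectrum}\label{s3}

\subsection{Preliminaries}

On $\cL(M)$ consider the derivation $\delta(Q)=QS-SQ$. It satisfies $\delta(\nabla)=1$, and does not change if $S$ is replaced by $S-c$. So $\|\delta\|\le r(x)$ if $A=\sH(x)$, and $\|\delta\|\le r_0$ if $A=\cO(X)$. Lemma \ref{comm} applies with these bounds.

\begin{pro}\label{comp}
$\Sigma(M)$ has at most $n$ connected components. Each is the spectrum of a direct summand of the differential module $M$.
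\end{pro}
\begin{proof}
The idempotent attached to a circle that avoids $\Sigma(M)$ commutes with $\nabla$ and $S$, by Lemma \ref{idem}. It is $A$-linear, because rational functions are dense in $A$. So if $\Sigma(M)$ is disconnected, $M$ is a direct sum of two non-zero differential modules with disjoint spectra. We conclude by induction on $n$.
\end{proof}

In the rest of this section $F=\sH(x)$ and $r=r(x)$. For $0<\rho\le r$, let $\sD_\rho$ be the completion of the ring $F\langle\partial\rangle$ of differential operators for the norm
\[\Big\|\sum a_i\,\partial^i/i!\Big\|_\rho=\max_i|a_i|\rho^{-i}.\]
By the Leibniz rule it is a Banach algebra. We put $\sD=\sD_r$. There are contracting homomorphisms $\sD_\rho\to\sD\to\cL(F)$. The derivation $\delta$ sends $\partial^i/i!$ to $\partial^{i-1}/(i-1)!$. So on $\sD_\rho$ it has norm at most $\rho$ and kernel $F$.

A basis of $M$ makes $\nabla$ an element of $\cM_n(\sD)$. If the columns of $G_i$ are the images of the basis under $\nabla^i$, then
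\begin{equation}\label{leib}
\nabla^i=\sum_{j=0}^i\binom ijG_{i-j}\,\partial^j .
\end{equation}
In $\cL(M)$ we have $\nsp\nabla\ge\omega/r=\nsp\partial$, by Lemma \ref{comm}. So \eqref{leib} shows that $\nsp\nabla$ is the same in $\cL(M)$ and in $\cM_n(\sD)$. It is also the same for the dual module $M^\vee$, because $\langle\nabla^i\phi,v\rangle=\sum_j(-1)^j\binom ij\partial^{i-j}\langle\phi,\nabla^jv\rangle$.

The \emph{spectral radii of convergence} of $M$ are the numbers $\omega/\nsp{\nabla_N}$, where $N$ runs over the Jordan--H\"older constituents of $M$, each counted $\dim N$ times \cite[\S9.8]{Ked}.

We will also use the theorem of Christol and Dwork \cite[Theorem 6.5.3]{Ked}, for $p=0$. Let $v$ be a cyclic vector of $M$, with $\sum_{i=0}^na_i\nabla^iv=0$ and $a_n=1$. Let $\beta_1,\dots,\beta_n$ be the roots of $\sum a_iY^i$. Applied to $\nabla-\lambda$, the theorem gives
\begin{equation}\label{CD}
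\nsp{\nabla-\lambda}=\max(1/r,|\beta_1-\lambda|,\dots,|\beta_n-\lambda|)\qquad(\lambda\in k).
\end{equation}

\subsection{Eigenpoints of a differential module}

The invertibility in the next proposition follows Robba's argument \cite{Rob75}.

\begin{pro}\label{robba}
Let $N$ be irreducible of rank $m$, and suppose that $s=\nsp\nabla>\omega/r$. Then $\nabla$ is invertible in $\cM_m(\sD)$, and $\nsp{\nabla^{-1}}\le1/s$.
\end{pro}
\begin{proof}
Let $\omega/s<\rho\le r$. The quotient of the left module of rows $F\langle\partial\rangle^m$ by $F\langle\partial\rangle^m\nabla$ is $N^\vee$. Give it the quotient semi-norm of $\|\cdot\|_\rho$. On it $\partial^i/i!$ acts with norm at most $\rho^{-i}$. So the kernel of the semi-norm is a differential submodule. If this kernel were zero, the semi-norm would be an $F$-norm on $N^\vee$, and we would get $s\le\omega/\rho$. Hence the semi-norm vanishes. This gives a matrix $Q$ with $\|1-Q\nabla\|_\rho<1$, so $\nabla$ is left invertible in $\cM_m(\sD_\rho)$.

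The anti-involution that fixes $F$ and sends $\partial$ to $-\partial$ is an isometry of $\sD_\rho$. Combined with transposition, it sends $\nabla$ to minus the connection of $N^\vee$. So $\nabla$ is also right invertible. Lemma \ref{comm} in $\cM_m(\sD_\rho)$ gives $\nsp{\nabla^{-1}}\le\rho/\omega$. Now let $\rho$ tend to $\omega/s$.
\end{proof}

Let $N$ be irreducible and put $s(\lambda)=\nsp{\nabla-\lambda}$. The disks $D^+(\lambda,s(\lambda))$ all contain $\Sigma(N)$, so they are nested, and $s(\nu)\le\max(|\lambda-\nu|,s(\lambda))$. This family of disks therefore defines a point $z_N$ with
\[|T(z_N)-\lambda|=\nsp{\nabla-\lambda}\quad\text{for all }\lambda\in k .\]
In particular $r(z_N)\ge\omega/r$.

\begin{defi}
The \emph{eigenpoints} of $M$ are the points $z_N$ of its constituents $N$, each counted $\dim N$ times. A \emph{block} is a module with a single eigenpoint. An eigenpoint $z$ is \emph{critical} if $z=x_{a,\omega/r}$ for some $a\in k$. We put $K(z)=D^+(a,\omega/r)$ in this case, and $K(z)=\{z\}$ otherwise.
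\end{defi}

The sets $K(z)$ are connected, and they are disjoint for distinct eigenpoints.

\begin{pro}\label{blocks}
$M$ is a direct sum of blocks with distinct eigenpoints. For a block of rank $m$ with eigenpoint $z$, the spectrum of $\nabla$ in $\cM_m(\sD)$ is contained in $K(z)$.
\end{pro}
\begin{proof}
Let $N$ be irreducible. If $z_N=x_{a,\omega/r}$, the inclusion follows from $s(a)=\omega/r$. Otherwise $s(\lambda)>\omega/r$ for every $\lambda$. Then Proposition \ref{robba} shows that $|T-\lambda|=s(\lambda)$ on the spectrum for every $\lambda$. So the spectrum is $\{z_N\}$.

For general $M$, choose a basis adapted to a Jordan--H\"older filtration. In the algebra of block triangular matrices over $\sD$, the spectrum of $\nabla$ is contained in $\bigcup_NK(z_N)$. This proves the second assertion. If there are several eigenpoints, separate two of them by a circle that avoids this union. The idempotent $e$ of Lemma \ref{idem} is killed by $\delta$, so it lies in $\cM_n(F)$. It commutes with $\nabla$. It induces $1$ on the constituents whose eigenpoint is inside the circle, and $0$ on the others. We conclude by induction.
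\end{proof}

\subsection{Powers of the connection}

\begin{pro}\label{power}
Let $N$ be a block of rank $m$ whose eigenpoint $z$ satisfies $r(z)>\omega/r$. There are $a\in k$, an integer $q$, and a basis of $N$ with a weighted maximum norm, such that the matrix $B\in\cM_m(F)$ formed by the images of the basis under $(\nabla-a)^q$ has the following properties.
\begin{enumerate}
\item All eigenvalues of $B$ lie over the image $w$ of $z$ under $(T-a)^q$.
\item $\|(\nabla-a)^q-B\|\cdot\|(B-\nu)^{-1}\|<1$ for all $\nu\in k$, the norms being taken in $\cL(N)$.
\end{enumerate}
Here $q$ is a power of $p$ if $p>0$, and $q=1$ if $p=0$. If $z$ is of type (2) or (3), $a$ may be any centre of $z$.
\end{pro}
\begin{proof}
\emph{Constants.} Put $\rho_0=r(z)$ and
\[\Gamma=\sup_{j\ge0}|j!|(r\rho_0)^{-j}<\infty,\qquad \varepsilon=\max_{1\le j\le q}\Big|\binom qj j!\Big|(r\rho_0)^{-j}.\]
If $p=0$, then $\Gamma=1$ and $\varepsilon=1/(r\rho_0)<1$. If $p>0$, then $\varepsilon\le|q|\Gamma/(r\rho_0)$, because $q\,(j-1)!$ divides $\binom qjj!$. So we can choose $q$ with $\varepsilon\Gamma^{2m-1}<1$. Then choose $\kappa>1$ and $\rho>\rho_0$ such that $b=\kappa\Gamma\rho^q$ satisfies
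\begin{equation}\label{small}
\varepsilon\,(b/\rho_0^q)^{2m-1}<1 .
\end{equation}
Choose $a$ with $|T(z)-a|<\rho$. Replacing $\nabla$ by $\nabla-a$, we assume that $a=0$. Then $\nsp\nabla<\rho$.

\emph{The norm.} The formula
\[\|v\|'=\sup_{f\in F^\times,\ i\ge0}\frac{\|\nabla^i(fv)\|}{|f|\rho^i}\]
defines an $F$-norm on $N$. The identity $f\nabla^l=\sum_j(-1)^j\binom lj\nabla^{l-j}\circ f^{(j)}$ gives $\|\nabla^l\|'\le\Gamma\rho^l$ for all $l$. Choose a basis that is orthogonal for $\|\cdot\|'$ up to the factor $\kappa$, and use the associated weighted maximum norm. Then $\|G_l\|\le\kappa\Gamma\rho^l$ for all $l$. By \eqref{leib},
\[\|B\|\le b,\qquad\|\nabla^q-B\|\le b\varepsilon .\]

\emph{The eigenvalues.} The spectrum of $\nabla^q$ is $\{w\}$. Let $\nu\in k$ with $|\nu|\le b$, and let $d=|T(w)-\nu|$. Factoring $T^q-\nu$ shows that $\rho_0^q\le d\le b$. Take $t\ne d$ close to $d$, such that no eigenvalue $\beta$ of $B$ has $|\beta-\nu|=t$. On the circle $|T-\nu|=t$, Cramer's rule gives
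\[\|(T-B)^{-1}\|\le\gamma:=\max(b,t)^{m-1}t^{-m}.\]
By \eqref{small}, $b\varepsilon\gamma<1$ and $tb\varepsilon\gamma^2<1$. The first inequality gives $\|(T-\nabla^q)^{-1}\|\le\gamma$. The second then shows that the residues of $(T-B)^{-1}$ and $(T-\nabla^q)^{-1}$ differ by an operator of norm less than $1$.

The first residue is the projector on the generalized eigenspaces of $B$ with $|\beta-\nu|<t$. The second is $0$ if $t<d$ and $1$ if $t>d$. An idempotent of norm less than $1$ is zero, so the two residues are equal. Letting $t$ tend to $d$ from both sides gives $|\beta-\nu|=d$ for every $\beta$. For $|\nu|>b$ this equality is obvious. This proves (1).

Now Cramer's rule gives $\|(B-\nu)^{-1}\|\le b^{m-1}\rho_0^{-qm}$ for all $\nu\in k$, and (2) follows from \eqref{small}.
\end{proof}

\begin{cor}\label{types}
An eigenpoint $z$ with $r(z)>\omega/r$ has the type of $x$. If $p=0$ and $x$ is of type (2) or (3), no eigenpoint is of type (4).
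\end{cor}
\begin{proof}
The points $z$ and $w$ have the same type, so Lemma \ref{type} gives the first assertion. Let $p=0$ and let $N$ be irreducible with $z_N$ of type (4). By \eqref{CD}, $\beta_1$ lies over a point that belongs to every closed disk containing $z_N$, hence over $z_N$. By Lemma \ref{type}, $x$ is of type (4).
\end{proof}

\section{Main result}\label{s4}

\subsection{The spectrum over $\sH(x)$}

By construction, the eigenpoints give the radii of all the modules $(M,\nabla-\lambda)$. To prove uniqueness, take two multisets that give the same multiset of numbers $|T(z_i)-\lambda|$ for each $\lambda$. Remove their common points. If anything remains, let $z$ be a remaining point of least radius. Choose $\lambda_l\in k$ with $|T(z)-\lambda_l|\to r(z)$, taking a constant sequence if the infimum is attained. Some remaining point $z'$ of the other multiset satisfies $|T(z')-\lambda_l|=|T(z)-\lambda_l|$ for infinitely many $l$. Since $r(z')\ge r(z)$, this forces $z'=z$, a contradiction.

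By Proposition \ref{blocks} and Corollary \ref{types}, Theorem \ref{A} is now reduced to computing $\Sigma(N)$ for a block $N$ of rank $m$ with a critical eigenpoint $z$. Subtracting a constant from $\nabla$, we assume that $z=x_{0,\omega/r}$, so $\nsp\nabla=\omega/r$.

\subsubsection{The case of positive residual characteristic}

Lemma \ref{comm}(3) gives $\Sigma(N)=D^+(0,\omega/r)$, whatever the type of $x$.

\subsubsection{The case of residual characteristic zero}\label{zero}

Choose a cyclic vector $\phi$ of $N^\vee$, with $\sum_{i=0}^ma_i\nabla^i\phi=0$ and $a_m=1$. By \eqref{CD}, $|a_i|\le r^{i-m}$. In the coordinates $f_i=\langle\nabla^i\phi,v\rangle$ on $N$,
\[\nabla(f_0,\dots,f_{m-1})=\Big(f_0'-f_1,\ \dots,\ f_{m-2}'-f_{m-1},\ f_{m-1}'+\sum_{i<m}a_if_i\Big).\]
Elementary row and column operations over $F\langle\partial\rangle$ transform $\nabla-\lambda$ into $\operatorname{diag}(1,\dots,1,L_\lambda)$, where
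\begin{equation}\label{L}
L_\lambda=\sum_{i=0}^ma_i(\partial-\lambda)^i .
\end{equation}

\begin{pro}\label{crit0}
Let $\lambda\in k$ with $|\lambda|\le1/r$. If $x$ is of type (2), then $L_\lambda$ is not bijective on $F$. If $x$ is of type (3) or (4), then $L_\lambda$ is invertible in $\cL(F)$ as soon as it is injective. If $x$ is of type (4), it fails to be injective for some such $\lambda$.
\end{pro}
\begin{proof}
\emph{Type (2).} By an affine change of $S$ we assume that $x=x_{0,1}$. Then $L_\lambda$ reduces to a monic operator $\tilde L_\lambda$ of order $m$ over $\tilde k(S)$. Choose $\gamma_0,\dots,\gamma_m\in k$ of absolute value at most $1$, with distinct residues at which $\tilde L_\lambda$ has no pole.

Suppose that $L_\lambda$ is bijective. The preimage of the span of the $1/(S-\gamma_i)$ has dimension $m+1$. By Gaussian elimination it has an orthonormal basis, so its reduction also has dimension $m+1$. As $\dim\ker\tilde L_\lambda\le m$, it contains an $f$ with $|f|=1$ and $\tilde L_\lambda\tilde f\ne0$. Then $\tilde L_\lambda\tilde f$ has a simple pole at some $\tilde\gamma_i$. But at $\tilde\gamma_i$ the function $\tilde L_\lambda\tilde f$ is regular or has a pole of order at least $m+1$. This is a contradiction.

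\emph{Type (3).} We assume that $x=x_{0,r}$. An element of $F$ of norm at most $1$ is a constant plus an element of norm less than $1$. Hence
\begin{equation}\label{t3}
S^mL_\lambda=Q(S\partial)+L',\qquad\|L'\|<1,
\end{equation}
with $Q\in k[Y]$ monic and with coefficients of absolute value at most $1$. The operator $Q(S\partial)$ multiplies $S^l$ by $Q(l)$. Since $p=0$, $|Q(l)|=1$ for all but finitely many $l\in\mathbb Z$. So $S^mL_\lambda$ is an invertible operator plus one of finite rank, and $L_\lambda$ is Fredholm of index $0$.

\emph{Type (4).} As $F/k$ is immediate, there is a monic polynomial $P\in k[Y]$ whose $i$-th coefficient differs from $a_i$ by less than $r^{i-m}$. Its roots have absolute value at most $1/r$. Factor $P(Y-\lambda)$, and replace by $0$ the roots of absolute value less than $1/r$. We get
\[L_\lambda=\partial^{\,l}\prod_{i=1}^{m-l}(\partial-\nu_i)+L',\qquad|\nu_i|=1/r,\quad\|L'\|<r^{-m}.\]
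Fix $r'>r$ with $r'^m\|L'\|<1$, and let $g\in k[S]$. The polynomial $-\sum_j\nu_i^{-j-1}\partial^jg$ is a preimage of $g$ under $\partial-\nu_i$, of norm at most $r|g|$. Choose $c\in k$ such that $\rho=|S-c|\le r'$ and $g$ has the same norm at $x$ and at $x_{c,\rho}$. The primitive of $g$ that vanishes at $c$ has norm at most $r'|g|$.

Since $k[S]$ is dense, successive approximations show that each $g\in F$ equals $L_\lambda f$ for some $f$ with $|f|\le r'^m|g|$. So $L_\lambda$ is invertible if it is injective. If $P(-\lambda)=0$, then $l\ge1$ and $|L_\lambda(1)|\le\|L'\|$. So $L_\lambda(1)=L_\lambda f$ with $|f|<1$, and $1-f$ is a non-zero element of the kernel.
\end{proof}

\begin{lem}\label{eig}
Let $p=0$. The eigenvalues of a differential module of rank $m$ over $F$ lie in at most $m$ open disks of radius $1/r$.
\end{lem}
\begin{proof}
An eigenvalue $\lambda$ gives a submodule isomorphic to $(F,\partial+\lambda)$. By the Jordan--H\"older theorem, it suffices to show that $f'=\nu f$, with $f\in F^\times$ and $\nu\in k$, implies $|\nu|<1/r$. We have $|\nu|\le1/r$. In type (3), $1/r\notin|k|$. In type (4), $f$ is a constant times $1+h$ with $|h|<1$. In type (2), a logarithmic derivative in $\tilde k(S)$ vanishes at infinity, so it is not a non-zero constant. In each case equality is excluded.
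\end{proof}

The set $K(z)\setminus\{z\}$ is a disjoint union of open disks of radius $1/r$, each with boundary point $z$. By Lemma \ref{comm}(2), such a disk $D^-(\lambda,1/r)$ lies in $\Sigma(N)$ if $L_\lambda$ is not invertible, and avoids it otherwise. As $\Sigma(N)$ is closed and non-empty, it contains $z$. Proposition \ref{crit0} and Lemma \ref{eig} now give the last line of the table. This proves Theorem \ref{A}.\qed

\begin{rem}
Let $g\in F^\times$ and $\lambda\in k$, and suppose that $p>0$ or $x$ is of type (2). Since $g\nabla-\lambda=g(\nabla-\lambda/g)$, Theorem \ref{A} shows that $\lambda$ is in the spectrum of $g\nabla$ if and only if $(M,\nabla-\lambda/g)$ has a radius equal to $r$. We do not determine the non-rational part of the spectrum for a general derivation $g\,d/dS$.
\end{rem}

\subsection{The index at a hole}

Fix a hole of $X$, with boundary point $x=x_j$. Put $F=\sH(x)$ and $r=r_j$, and translate $S$ so that $c_j=0$. Put $u=S$ for the outer hole ($j=0$), and $u=1/S$ for an inner hole. The hole is then $\{|u|>|u(x)|\}$.

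Let $H\subset F$ be the closed span of the $u^i$, $i\ge1$. Let $H'$ be the closure of the rational functions with no pole in the hole. By the Mittag-Leffler decomposition, $F=H\oplus H'$ and the sum is orthogonal. Let $\Pi$ be the projector on $H$. For $Q\in\cM_m(\sD)$ put $\tau(Q)=\Pi Q|_{H^m}$. For any weighted maximum norm, $\|\tau(Q)\|$ is at most the norm of $Q$ on $F^m$.

For $f\in F^\times$, define $\deg f$ as follows. In type (3), it is the exponent of the dominant monomial of $f$ in $u$. In type (2), rescale $u$ and $f$ to have norm $1$, and take the degree of $\tilde f\in\tilde k(u)$. For a rational function, $\deg f$ is the number of poles minus the number of zeros in the hole.

\begin{lem}\label{toep}
The map $\tau$ induces a bounded homomorphism $\cM_m(\sD)\to\cL(H^m)/\cK$. For $Y\in\mathrm{GL}_m(F)$ we have $\ind\tau(Y)=\deg\det Y$.
\end{lem}
\begin{proof}
Let $f$ be a rational function. The images of $\Pi f(1-\Pi)$ and $(1-\Pi)f\Pi$ consist of rational functions with poles bounded by those of $f$. So $[\Pi,f]$ has finite rank. The same holds for $[\Pi,\partial]$. By density, $\Pi$ commutes with $\sD$ modulo $\cK$, which gives the first assertion.

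If $Y$ is an elementary matrix, or if $Y=1+h$ with $h\in F$ and $|h|<1$, then $\tau(Y)$ is invertible. By additivity we are reduced to $m=1$ and $Y=u-\alpha$. Multiplication by $u-\alpha$ is injective on $H$. Its cokernel has dimension $1$ if $|\alpha|\le|u(x)|$, and $0$ otherwise.
\end{proof}

For a block $N$ over $F$, put $\iota_N=\chi_{\tau(\nabla)}$. By Lemma \ref{toep}, neither $\iota_N$ nor $\Sigma^e_{\tau(\nabla)}$ depends on the basis.

\begin{pro}\label{local}
Let $N$ be a block of rank $m$ with eigenpoint $z$. Then $\Sigma^e_{\tau(\nabla)}=K(z)$ if $p>0$, and $\Sigma^e_{\tau(\nabla)}=\{z\}$ if $p=0$. The function $\iota_N$ vanishes on the outer branch at $z$.

Suppose that $\Sigma^e_{\tau(\nabla)}=\{z\}$ and that $z$ is not of type (4). Subtract a constant from $\nabla$ so that $z=x_{0,\rho}$. Then $\iota_N$ is constant on each branch at $z$, and for $\lambda\in k$ with $|\lambda|\le\rho$ we have
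\[\iota_N(\lambda)=\begin{cases}\frac1q\deg\det(B-\lambda^q)&\text{if $z$ is not critical,}\\ -m\deg S&\text{if $z$ is critical of type (3),}\\ \deg\tilde L_\lambda&\text{if $z$ is critical of type (2).}\end{cases}\]
Here $q$ and $B$ are as in Proposition \ref{power}, and $L_\lambda$ is as in \eqref{L}. In the last line $S$ is rescaled so that $r=1$, and $\deg\sum b_l\partial^l=\max_l(\deg b_l-l\deg S)$. Moreover:
\begin{enumerate}
\item If $z$ is of type (3), the values of $\iota_N$ on the two branches differ.
\item If $z$ is of type (2), $\iota_N$ takes the same value on all branches except for at least one and at most $m$ \emph{special} branches, on which it is smaller. If $z$ is critical and the hole is an inner one, the outer branch is special.
\end{enumerate}
\end{pro}
\begin{proof}
By Proposition \ref{blocks} and Lemma \ref{toep}, $\Sigma^e_{\tau(\nabla)}$ is a non-empty subset of $K(z)$. Lemma \ref{comm} applies in $\cL(H^m)/\cK$, with $\delta$ the commutator with $\tau(S)$, of norm at most $r$. This determines $\Sigma^e_{\tau(\nabla)}$, except when $p=0$ and $z$ is critical. In that case it suffices to show that $\tau(L_\lambda)$ is Fredholm for $|\lambda|\le1/r$, which we do below. The function $\iota_N$ is locally constant, and it vanishes for $|T|$ large.

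\emph{$z$ not critical.} Then $r(z)>\omega/r$, so $z$ has the type of $x$. If $\zeta^q=1$, then $|\zeta-1|<1$, so $\zeta\lambda$ and $\lambda$ lie on the same branch. By Proposition \ref{power}(2),
\[q\,\iota_N(\lambda)=\sum_{\zeta^q=1}\iota_N(\zeta\lambda)=\ind\tau(\nabla^q-\lambda^q)=\ind\tau(B-\lambda^q)=\deg\det(B-\lambda^q).\]
In type (3), $|\det B|=\rho^{qm}\notin|k|$, so $\iota_N(0)\ne0$.

In type (2), choose $\gamma\in k$ with $|\gamma|=\rho$. The characteristic polynomial of $\gamma^{-q}B$ reduces to a monic polynomial $P=\sum b_iY^i$ over $\tilde k(u)$, with no root in $\tilde k$. We have $q\,\iota_N(\lambda)=\deg P(\xi^q)$, where $\xi$ is the residue of $\lambda/\gamma$. Put $d=\max_i\deg b_i\ge0$. Let $\ell\in\tilde k[Y]$ be the coefficient of $u^d$ in the expansion of $P$ at $u=\infty$. Then $\deg P(\xi^q)=d$ if $\ell(\xi^q)\ne0$, and it is smaller otherwise. The map $\xi\mapsto\xi^q$ is bijective on $\tilde k$.

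If $d=0$, then $\ell$ has degree $m$, and its roots give the special branches. If $d>0$, the outer branch is special, and $\ell$ has degree less than $m$. This proves (2) in this case.

\emph{$z$ critical, $p=0$.} The elementary operations of \S\ref{zero} do not affect the Fredholm property or the index, so we work with $\tau(L_\lambda)$. In type (3), \eqref{t3} shows that $\tau(S^mL_\lambda)$ is Fredholm of index $0$. So $\iota_N(\lambda)=-m\deg S=\pm m$.

In type (2), lift $\tilde k$ to a subfield of $k$, which is possible because $p=0$. Then $L_\lambda=\tilde L_\lambda+L'$ with $\|L'\|<1$. Put $e=\deg\tilde L_\lambda$. As in Malgrange's computation \cite{Mal}, there is a non-zero polynomial $Q$ such that
\[\tilde L_\lambda(u^i)=Q(i)u^{i+e}+\text{terms of lower degree}.\]
We have $Q(i)\ne0$ for large $i$. So on $u\tilde k[u]$ the operator $\tau(\tilde L_\lambda)$ is invertible modulo operators of finite rank, and has index $e$. A $\tilde k$-linear endomorphism of $u\tilde k[u]$ extends to $H$ with norm at most $1$. Since $\|L'\|<1$, it follows that $\tau(L_\lambda)$ is Fredholm of index $e$.

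For an inner hole, $\deg S=-1$. Then $e=\max_i(\deg\tilde a_i+i)$ is positive and independent of $\lambda$, so the outer branch is the only special one. For the outer hole, $\deg S=1$. Define $d$ and $\ell$ as above from $P=\sum\tilde a_iY^i$. The term of order zero of $\tilde L_\lambda$ is $P(-\tilde\lambda)$, and the other terms have degree less than $d$. So $e=d$ if $\ell(-\tilde\lambda)\ne0$, and $e<d$ otherwise. We conclude as before.
\end{proof}

\subsection{The spectrum over an affinoid domain}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: the index.} Denote by $H_j,\Pi_j,\tau_j$ the objects attached to the $j$-th hole. We have $\cO(X)=k\oplus H_0\oplus\dots\oplus H_\mu$, and the projector on $H_j$ is the restriction of $\Pi_j$. As in Lemma \ref{toep}, these projectors commute with $\nabla$ modulo $\cK$. So $\nabla$ is congruent to $\bigoplus_j\tau_j(\nabla)$ modulo $\cK$.

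Decompose each $M_j$ into blocks. Modulo $\cK$, the change of basis conjugates $\tau_j(\nabla)$ to the direct sum of the operators attached to the blocks. By Proposition \ref{local} and Theorem \ref{A}, $\Sigma_\nabla^e$ is the set $\Sigma^e$ of the statement. On its complement,
\begin{equation}\label{chi}
\chi=\sum_{j=0}^\mu\ \sum_{N\text{ block of }M_j}\iota_N .
\end{equation}

\emph{Step 2: proof of (1).} Let $U$ be a component of $\Ak\setminus\Sigma^e$. By Lemma \ref{comm}(2), no point of $k$ is isolated in $\Sigma(M)$. So by Lemma \ref{fred}, $U$ is contained in $\Sigma(M)$ or disjoint from it. It is contained in $\Sigma(M)$ exactly when $\chi(U)>0$ or $\nabla-T(y)$ has a non-zero kernel for all $y\in U$. The second alternative holds if $\chi(U)<0$.

Suppose that the second alternative holds. Since $M\to M_0$ is injective, $U\subset\Sigma(M_0)$. So $p=0$, and $U$ meets an open disk of radius $1/r_0$ with boundary point in $Z$. All points of $Z$ have radius at least $1/r_0$, so this disk contains none of them and equals $U$. Its centre is an eigenvalue. Call such a component an \emph{eigendisk}. By Lemma \ref{eig} for $M_0$, there are at most $n$ eigendisks.

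Conversely, if $\lambda$ is an eigenvalue, then $D^-(\lambda,\omega/r_0)\subset\Sigma(M)$ by Lemma \ref{comm}(2). This proves (1). We also retain that $\chi\ge0$ outside the eigendisks.

\emph{Step 3: proof of (2) and (3).} By Proposition \ref{comp} there are at most $n$ components. Let $C$ be one of them. It is the spectrum of a direct summand of $M$. Applying (1) to this summand, we see that
\begin{equation}\label{each}
C\text{ contains an eigenpoint of }M_j\text{ for every }j .
\end{equation}
Since $C$ is closed and connected, each component of $\Pk\setminus C$ is a branch at a point $z\in C$. Call such a branch an \emph{exit} at $z$. The point $z$ is then in the boundary of $\Sigma(M)$, hence in $Z$ by (1).

Let $n_z$ be the total rank of the blocks of $M_0,\dots,M_\mu$ with eigenpoint $z$. Then $\sum_zn_z=n(\mu+1)$. We show that either $C$ is of one of the two exceptional kinds, or each such $z$ is of type (2) or (3) and has at most $n_z$ exits. In the latter case $C$ is the complement of finitely many open disks of $\Pk$. It is then an affinoid domain whose holes are the exits, and (2) and (3) follow.

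If $z$ lies in one of the closed disks of $\Sigma^e$, it is the boundary point of this disk, and only the outer branch can be an exit. So we assume that $z$ is isolated in $\Sigma^e$. Each branch $v$ at $z$ starts in a component $U_v$ of $\Ak\setminus\Sigma^e$. It is an exit exactly when $U_v$ avoids $\Sigma(M)$, and then $\chi(U_v)=0$. In \eqref{chi}, the blocks with eigenpoint other than $z$ contribute a constant near $z$.

\emph{$z$ of type (4).} There is only one branch, so $C=\{z\}$. By \eqref{each}, $z$ is an eigenpoint of each $M_j$. Corollary \ref{types} gives $p>0$ and $r(z)=\omega/r_j$ for every $j$. This is the first exception.

\emph{$z$ of type (3).} There are two branches. If both are exits, $\chi$ vanishes on both. By Proposition \ref{local}(1), at least two blocks then have eigenpoint $z$, so $n_z\ge2$.

\emph{$z$ of type (2).} By Proposition \ref{local}(2), $\chi(U_v)$ takes one value $\chi_z$ on all branches except for at least one and at most $n_z$, on which it is smaller. There are infinitely many branches and finitely many eigendisks, so $\chi_z\ge0$. If $\chi_z>0$, there are at most $n_z$ exits.

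Suppose that $\chi_z=0$. Then $\chi(U_v)\le0$ for all $v$, with strict inequality for some $v$. This $U_v$ is an eigendisk, so $p=0$ and $r(z)=1/r_0$. The outer branch does not start in an eigendisk, so $\chi$ vanishes there and it is an exit. Any other branch is an open disk of radius $1/r_0$, and it lies in $\Sigma(M)$ exactly when it is an eigendisk. Thus $C$ is the closure of a finite non-empty union of eigendisks with boundary point $z$.

The only point of $Z$ in $C$ is $z$. By \eqref{each}, $z$ is an eigenpoint of each $M_j$. It is critical, because $1/r_j\le r(z)=1/r_0\le1/r_j$. If $\mu\ge1$, Proposition \ref{local}(2) for the hole $j=1$ makes $\chi$ negative on the outer branch, a contradiction. So $\mu=0$, and this is the second exception.
\end{proof}

\subsection{Examples}

\begin{exem}\label{ex1}
Suppose that $k$ is not trivially valued. Let $\nabla=\partial+cS$ on $\cO(X)$, where $|c|r_j^2>1$ for all $j$. On $\sH(x_j)$ we have $\|\partial\|<|cS-\lambda|$ for every $\lambda\in k$. So the eigenpoint of $M_j$ is $cx_j$, and there is no eigenvalue. By Lemma \ref{toep}, $\chi(\lambda)$ is the number of zeros of $cS-\lambda$ in $X$. Hence $\Sigma(M)=cX$.

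Taking $X=c^{-1}Y$ with $|c|$ small, we obtain any connected affinoid domain $Y$ as a spectrum. The direct sum of the modules $\partial+cS+a_i$, with $a_1,\dots,a_n\in k$ far apart, has $n$ components and $n(\mu+1)$ holes.
\end{exem}

\begin{exem}\label{ex2}
Let $k=\mathbb C_p$, $X=D^+(0,1)$ and $\pi^{p-1}=-p$. Dwork's exponential $\theta(Y)=\exp(\pi(Y-Y^p))$ converges, without zeros, on a disk $|Y|<\kappa$ with $\kappa>1$ \cite{DGS}. Choose $b_m\in k$, for $m\ge1$, with $|b_m|$ strictly decreasing and $1<|b_m|^{p^m}<\kappa$. Put
\[h_m=\pi p^mb_m^{p^m}S^{p^m-1},\qquad a_l=\pi\sum_{m\le l}b_m,\qquad\nabla=\partial+\sum_{m\ge1}h_m .\]
The series converges in $\cO(X)$. The function $\prod_{i<m}\theta((b_mS)^{p^i})$ is a unit of $\cO(X)$ with logarithmic derivative $\pi b_m-h_m$. So $\nabla-a_l$ is conjugate to $\partial+\sum_{m>l}h_m$. The spectral norm is upper semi-continuous, hence $\limsup_l\nsp{\nabla-a_l}\le\omega$. It follows that $\Sigma(M)$ is contained in all the nested disks $D_l=D^+(a_l,\omega|b_{l+1}|)$, whose radii decrease to $\omega$.

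Let $(t_m)$ be a dense sequence in $\mathbb C_p$. Having fixed the $|b_m|$, choose the $b_m$ successively so that $|t_m-a_m|\ge\omega|b_m|$. Then $t_m\notin D_m$. The set $k\cap\bigcap_lD_l$ is open and contains no $t_m$, so it is empty. Therefore $\Sigma(M)$ is a single point of type (4) and radius $\omega$. The same holds over $\sH(x_{0,1})$, so an eigenpoint of radius $\omega/r(x)$ need not have the type of $x$.
\end{exem}

\section{Variation of the spectrum}\label{s5}

Let $M$ be a differential module of rank $n$ over $\cO(X)$, and let $x\in X\setminus k$. The spectral radii of convergence of $M\otimes\sH(y)$ are continuous functions of $y$ on the segment $[x,x_0]$ (\cite{Pul}, see also \cite[Theorem 11.3.2]{Ked}).

\begin{cor}
The multiset of eigenpoints of $M\otimes\sH(y)$, as a point of $(\Ak)^n/\mathfrak S_n$, depends continuously on $y\in[x,x_0]$.
\end{cor}
\begin{proof}
The eigenpoints stay in a closed disk $D$. Consider the map from $D^n/\mathfrak S_n$ to $\prod_{\lambda\in k}\mathbb R^n/\mathfrak S_n$ given by the multisets $\{|T(z_i)-\lambda|\}_i$. It is continuous, and injective by the uniqueness argument of Theorem \ref{A}. By compactness it is a homeomorphism onto its image. It remains to apply the continuity of the radii to each $(M,\nabla-\lambda)$.
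\end{proof}

\begin{rem}
For constant coefficients, \cite{Azz20} shows that the spectrum itself, as a compact set, is continuous from the side of smaller radii. This fails in general. Let $p=0$ and $\nabla=\partial+S^{-2}$ on the annulus $1/2\le|S|\le1$. By \eqref{CD}, the eigenpoint at $x_{0,\rho}$ is $x_{0,\rho^{-2}}$. The spectrum is this single point for $\rho<1$, but it is $D^+(0,1)$ for $\rho=1$.
\end{rem}

\end{document}
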